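# On colorings of products in groups

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Much work of the last decade concerns the failure of Hindman's finite sums theorem for uncountable sets. The introduction of [2] is a good guide to it. The typical result is a relation of the following kind.

**Definition.** Let $G$ be a group, $\kappa,\theta$ cardinals, and $2\le n<\omega$. We write $G\not\to[\kappa]^n_\theta$ if there is a $c:G\to\theta$ such that for every one-to-one sequence $\langle x_\alpha:\alpha<\kappa\rangle$ in $G$, every $g\in G$ and every $\tau<\theta$ there are $\alpha_1<\dots<\alpha_n<\kappa$ with $c(gx_{\alpha_1}\cdots x_{\alpha_n})=\tau$.

Usually one takes $g=1$ and allows the factors in any order. In our stronger form a coloring that works for $n$ also works for every larger number of factors.

In 1978 Milliken [12] proved that if $2^\lambda=\lambda^+$, then every group of cardinality $\lambda^+$, commutative or not, has a coloring with $\lambda^+$ colors such that all colors occur among the products of two distinct elements of any subset of full size. It is natural to ask if the hypothesis on $2^\lambda$ is needed. For the additive group of the reals, ZFC colorings were found in [6], [8] and [15]. Fernández-Bretón [3] treated all commutative cancellative semigroups, and with Rinot [4] he obtained Milliken's conclusion for them in ZFC at a class of cardinals containing every uncountable $\aleph_n$. Feldman and Rinot [2] extended the method to the structures they call well-behaved, among them the free groups. They derived the relation for pairs from the rectangular relation $\kappa\not\to[\kappa;\kappa]^2_\theta$. All these arguments start from finite supports satisfying
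$$s(x)\mathbin\triangle s(y)\subseteq s(xy)\subseteq s(x)\cup s(y),$$
and an arbitrary group comes with no such supports. As far as we know, the problem for arbitrary groups was open even for cardinality $\aleph_1$.

Here we solve it for every regular cardinal. We prove that if $\kappa>\omega$ is regular, then $G\not\to[\kappa]^2_\theta$ holds for all groups of cardinality $\kappa$ if and only if $\kappa\not\to[\kappa]^2_\theta$. So Milliken's theorem is true in ZFC for every regular $\lambda$, and two colors can be achieved exactly when $\kappa$ is not weakly compact. If $\kappa$ is not strongly inaccessible, the equivalence holds for products of any number of factors. In the last section we treat all uncountable subsets of linear groups, and remove the continuum hypothesis from a theorem of Komjáth [9] on distances in $\mathbf R^d$. We do not settle the case of singular $|G|$, nor whether every group has a finite coloring with no uncountable sequence whose finite products are monochromatic.

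The main idea is taken from Komjáth and Shelah [10]. They expand reals in a Hamel basis and isolate the members of each support by dyadic intervals. In the support of $x+y$ such an interval contains just two corresponding basis elements, and this lets them reconstruct $x$ and $y$. We replace the Hamel basis by a normal form along a chain of subgroups, which we know from the work of Protasov on partitions of groups (see [13]). The normal form of $xy$ need not contain that of $x$, but it retains the rank of $x$, and this rank can be isolated in a similar way. Extracting a pair of ordinals from a support in order to color it is also the plan of [8], [15], [4] and [2].

**Notation.** The relation $\kappa\not\to[\kappa]^n_\theta$ says that some $f:[\kappa]^n\to\theta$ takes all values on $[A]^n$ for every $A\subseteq\kappa$ of cardinality $\kappa$. For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$. To *shrink* an index set of cardinality $\kappa$ is to pass to a subset of the same cardinality. In Sections 1–3, $\kappa$ is an uncountable regular cardinal, $\theta\ge2$, and $G$ is a group of cardinality $\kappa$.

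## 1. Normal forms

Write $G$ as the union of a strictly increasing, continuous chain of subgroups $G_\xi$ ($\xi<\kappa$), with $G_0=\{1\}$ and $|G_\xi|<\kappa$. The *rank* of $z\ne1$ is the $\xi$ with $z\in G_{\xi+1}-G_\xi$. Multiplication by elements of $G_\xi$, on either side, does not change this rank.

Let $T_\xi$ contain one element from each coset $G_\xi z$ with $z$ of rank $\xi$. An element of rank $\xi$ is uniquely of the form $z't$ with $z'\in G_\xi$ and $t\in T_\xi$. By induction on the rank, every $z\in G$ is uniquely of the form
$$z=t_1\cdots t_m,\qquad t_i\in T_{\xi_i},\quad \xi_1<\dots<\xi_m .$$
Put $s(z)=\{\xi_1,\dots,\xi_m\}$. The rank of $z$ is $\max s(z)$, and by uniqueness
$$s(z)<s(z')\quad\text{implies}\quad s(zz')=s(z)\cup s(z').\tag{1}$$

**Theorem 1.** *Let $\langle x_\alpha:\alpha<\kappa\rangle$ be a one-to-one sequence in $G$, let $g\in G$ and $2\le n<\omega$. There are a set $A\subseteq\kappa$ of cardinality $\kappa$, ordinals $\gamma_\alpha$, and finite sets $a^1_\alpha,\dots,a^n_\alpha\subseteq\kappa$ $(\alpha\in A)$ such that*

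(a) *$\max a^j_\alpha=\gamma_\alpha$ for every $j$;*

(b) *$\gamma_\alpha<\min a^j_\beta$ for $\alpha<\beta$ and $j\ge2$;*

(c) *$s(gx_{\alpha_1}\cdots x_{\alpha_n})=a^1_{\alpha_1}\cup\dots\cup a^n_{\alpha_n}$ for $\alpha_1<\dots<\alpha_n$ in $A$.*

**Proof.** We begin with one factor.

**Claim.** *Every one-to-one sequence $\langle y_\alpha\rangle$ of length $\kappa$ can be shrunk so that $y_\alpha=hw_\alpha$, where $h$ is fixed, $w_\alpha\neq1$, and $s(w_\alpha)<s(w_\beta)$ for $\alpha<\beta$.*

**Proof.** We can assume that all the normal forms have the same length. No $G_\xi$ contains every $y_\alpha$, so there is a least $i$ for which the ranks of the $i$-th factors are unbounded in $\kappa$. Write $y_\alpha=h_\alpha w_\alpha$, where $h_\alpha$ is the product of the first $i-1$ factors. The ordinals $\min s(w_\alpha)$ are unbounded, so we can shrink to get $s(w_\alpha)<s(w_\beta)$ for $\alpha<\beta$. All the $h_\alpha$ lie in one $G_\xi$, so a further shrinking makes them equal. ∎

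Put $h_n=1$. For $j=n,n-1,\dots,2$ in turn, apply the Claim to $\langle x_\alpha h_j\rangle$, getting $h_{j-1}$ and $w^j_\alpha$ with
$$x_\alpha h_j=h_{j-1}w^j_\alpha .$$
Finally put $w^1_\alpha=gx_\alpha h_1$. Working from the right we obtain
$$gx_{\alpha_1}\cdots x_{\alpha_n}=w^1_{\alpha_1}w^2_{\alpha_2}\cdots w^n_{\alpha_n}.$$

Let $\gamma_\alpha$ be the rank of $x_\alpha$. After discarding fewer than $\kappa$ indices, $G_{\gamma_\alpha}$ contains $g$ and all the $h_j$, so each $w^j_\alpha$ has rank $\gamma_\alpha$. Set $a^j_\alpha=s(w^j_\alpha)$. Then (a) holds, (b) follows from (a) and the Claim, and (c) follows from (b) and (1). ∎

The sets $a^1_\alpha,\dots,a^n_\alpha$ may be unrelated apart from their common maximum. Our task is to locate these maxima in the union.

## 2. When $\kappa$ is not inaccessible

**Theorem 2.** *If $\kappa$ is not strongly inaccessible and $\kappa\not\to[\kappa]^n_\theta$, then $G\not\to[\kappa]^n_\theta$.*

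**Proof.** Let $f$ witness $\kappa\not\to[\kappa]^n_\theta$, and let $\mu$ be the least cardinal with $2^\mu\ge\kappa$. Then $\omega\le\mu<\kappa$. As $\kappa$ is regular, there are fewer than $\kappa$ binary sequences of length less than $\mu$. Fix distinct sequences $r_\zeta:\mu\to2$ for $\zeta<\kappa$.

Let $z\ne1$ have rank $\gamma$. The sets
$$\{\zeta\in s(z): r_\zeta|\nu=r_\gamma|\nu\}\qquad(\nu<\mu)$$
form a chain, so at most one of them has exactly $n$ elements. If there is one, let $c(z)$ be the value of $f$ on it. In all other cases put $c(z)=0$.

Given $g$ and $\langle x_\alpha\rangle$, apply Theorem 1. For $\alpha\in A$ choose an initial segment $\sigma_\alpha$ of $r_{\gamma_\alpha}$, of length less than $\mu$, which is not an initial segment of $r_\zeta$ for any other $\zeta\in a^1_\alpha\cup\dots\cup a^n_\alpha$. Shrink $A$ so that $\sigma_\alpha=\sigma$ is constant.

If $z=gx_{\alpha_1}\cdots x_{\alpha_n}$ with $\alpha_1<\dots<\alpha_n$ in $A$, then $z$ has rank $\gamma_{\alpha_n}$. By (c), the elements $\zeta\in s(z)$ for which $r_\zeta$ extends $\sigma$ are exactly $\gamma_{\alpha_1},\dots,\gamma_{\alpha_n}$. Therefore
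$$c(z)=f(\{\gamma_{\alpha_1},\dots,\gamma_{\alpha_n}\}),$$
and the right hand side takes all values. ∎

## 3. When $\kappa$ is inaccessible

In this case we cannot isolate $\gamma_\alpha$ by a fixed $\sigma$. We produce instead a finite list of candidate colors, only one of which depends on both factors.

**Theorem 3.** *If $\kappa$ is strongly inaccessible and $\kappa\not\to[\kappa]^2_\theta$, then $G\not\to[\kappa]^2_\theta$.*

**Proof.** We shall assign to every $z\in G$ a finite sequence $\ell(z)$ of elements of $\theta$, with the following property.

$(*)$ For all $g$ and one-to-one $\langle x_\alpha:\alpha<\kappa\rangle$ there are a set $A\subseteq\kappa$ of cardinality $\kappa$ and finite sequences $u_\beta,v_\beta$ ($\beta\in A$) such that, whenever $B\subseteq A$, $|B|=\kappa$ and $\tau<\theta$, some $\alpha<\beta$ in $B$ satisfy
$$\ell(gx_\alpha x_\beta)=u_\beta{}^\frown\langle\tau\rangle{}^\frown v_\beta .$$

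**Claim 1.** *Such a function $\ell$ gives $G\not\to[\kappa]^2_\theta$.*

**Proof.** If $\theta$ is finite, let $c(z)$ be the sum of the entries of $\ell(z)$ modulo $\theta$. Choose $B$ so that the sum of the entries of $u_\beta$ and $v_\beta$ is constant on it, and apply $(*)$.

If $\theta$ is infinite, regard the entries as elements of $\mathbf Z\times\theta$. Let $i$ be the sum of the first coordinates in $\ell(z)$. Let $c(z)$ be the second coordinate of the $i$-th entry, or $0$ if there is no such entry. Choose $B$ so that on it $u_\beta$ has constant length $p-1$, and the first coordinates in $u_\beta$ and $v_\beta$ have constant sum $M$. Applying $(*)$ to the entry $(p-M,\tau)$ gives the color $\tau$. ∎

Let $f$ witness $\kappa\not\to[\kappa]^2_\theta$. Then $\theta\le\kappa$ and $\kappa$ is not weakly compact, so there is a $\kappa$-Aronszajn tree (see [7], §7). Call a set of binary sequences a *good tree* if it is closed under initial segments, has members of every length less than $\kappa$, and has no branch of length $\kappa$. Good trees exist. Indeed, take an Aronszajn tree whose underlying set is $\kappa$, and let $\chi_t:\kappa\to2$ be the characteristic function of the set of predecessors of $t$. The sequences of length less than $\kappa$ that are initial segments of $\chi_t$ for $t$ of arbitrarily large height form a good tree.

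If every good tree has an antichain of cardinality $\kappa$ (Case 1), let $T$ be any good tree. Otherwise (Case 2), let $T$ be a good tree with no such antichain. In Case 2 we keep only the nodes with extensions of all greater lengths. As the levels have cardinality less than $\kappa$, we get a good tree in which every node has such extensions.

Choose $r_\zeta\in T$ of length $\zeta$, for each $\zeta<\kappa$. For $\zeta<\gamma$ let $\Delta(\zeta,\gamma)$ be the first place where $r_\zeta$ and $r_\gamma$ differ. It is undefined if $r_\zeta\subseteq r_\gamma$, and less than $\zeta$ otherwise.

The two cases start with the same preparation. Given $g$ and $\langle x_\alpha\rangle$, apply Theorem 1 with $n=2$, and write $a_\alpha=a^1_\alpha$, $b_\alpha=a^2_\alpha$. Thus $s(gx_\alpha x_\beta)=a_\alpha\cup b_\beta$ and $a_\alpha<b_\beta$ for $\alpha<\beta$. Let $F_\alpha$ consist of $a_\alpha\cup b_\alpha$ and all defined values $\Delta(\zeta,\gamma_\alpha)$ with $\zeta\in a_\alpha\cup b_\alpha$. By the $\Delta$-system lemma we can shrink $A$ and find ordinals $\xi$ and $\delta_\alpha$ with
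$$F_\alpha\subseteq\xi\cup[\delta_\alpha,\gamma_\alpha],\qquad \xi\le\delta_\alpha\le\gamma_\alpha<\delta_\beta\quad(\alpha<\beta).$$
By inaccessibility we can also assume that neither $r_{\gamma_\alpha}|\xi$ nor the finite set
$$P=\{(\min(\zeta,\xi),\Delta(\zeta,\gamma_\alpha)):\ \zeta\in a_\alpha,\ \Delta(\zeta,\gamma_\alpha)<\xi\}$$
depends on $\alpha$. Call a pair $\alpha<\beta$ from $A$ *separated* if $\Delta(\gamma_\alpha,\gamma_\beta)$ is defined and less than $\delta_\alpha$.

**Claim 2.** *Let $\alpha<\beta$ be separated, $\varepsilon=\Delta(\gamma_\alpha,\gamma_\beta)$, and $\zeta\in a_\alpha-\{\gamma_\alpha\}$. Then $\xi\le\varepsilon$. If $\Delta(\zeta,\gamma_\alpha)<\xi$, then $\Delta(\zeta,\gamma_\beta)=\Delta(\zeta,\gamma_\alpha)$. Otherwise $\Delta(\zeta,\gamma_\beta)$ is undefined when $\zeta<\xi$, and equals $\varepsilon$ when $\zeta\ge\xi$.*

**Proof.** Everything but the last assertion follows from $r_{\gamma_\alpha}|\xi=r_{\gamma_\beta}|\xi$. In the last case $\zeta\ge\delta_\alpha$. Moreover, $\Delta(\zeta,\gamma_\alpha)$ is either undefined or an element of $F_\alpha-\xi$. So $r_\zeta$ agrees with $r_{\gamma_\alpha}$ below $\delta_\alpha$, and $\varepsilon<\delta_\alpha$. ∎

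*Case 1.* Let $z$ have rank $\gamma$. Call $\zeta\in s(z)-\{\gamma\}$ *special* if $\Delta(\zeta,\gamma)$ is defined and no $\zeta'\in s(z)$ satisfies
$$\zeta<\zeta'<\gamma\quad\text{and}\quad\Delta(\zeta,\gamma)\le\Delta(\zeta',\gamma)<\zeta .$$
Let $\ell(z)$ list the values $f(\{\zeta,\gamma\})$ for the special $\zeta$, in decreasing order of $\zeta$. (In both cases $\ell(1)$ is empty.)

The initial segments of the nodes $r_{\gamma_\alpha}|\delta_\alpha$ form a good tree, which has an antichain of cardinality $\kappa$. Extending each member of the antichain to one of these nodes, we can shrink $A$ so that the nodes are pairwise incomparable. Now every pair from $A$ is separated.

Let $z=gx_\alpha x_\beta$ with $\alpha<\beta$ in $A$, and let $\varepsilon$ be as in Claim 2. We go through $s(z)$ from the top.

1. Whether an element of $b_\beta$ is special depends on $\beta$ only.
2. The ordinal $\gamma_\alpha$ is special. Indeed, for $\zeta'\in b_\beta$ a defined value $\Delta(\zeta',\gamma_\beta)$ lies in $F_\beta$, so it is either below $\xi\le\varepsilon$ or at least $\delta_\beta>\gamma_\alpha$.
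3. No $\zeta\in a_\alpha$ with $\xi\le\zeta<\gamma_\alpha$ is special. By Claim 2 we have $\Delta(\zeta,\gamma_\beta)\le\varepsilon<\delta_\alpha\le\zeta$, so $\zeta'=\gamma_\alpha$ rules it out.
4. For elements below $\xi$ only the values of $\Delta$ below $\xi$ matter. By Claim 2, the set of special elements below $\xi$ is determined by $P$ and $\beta$.

Hence $\ell(z)=u_\beta{}^\frown\langle f(\{\gamma_\alpha,\gamma_\beta\})\rangle{}^\frown v_\beta$, where $u_\beta,v_\beta$ depend on $\beta$ only. The choice of $f$ gives $(*)$.

*Case 2.* Call $\sigma\in T$ *splitting* if $\sigma^\frown0$ and $\sigma^\frown1$ both belong to $T$. Every node has $\kappa$ splitting extensions, as otherwise the extensions of some node would form a branch of length $\kappa$. By a recursion of length $\kappa$ we can therefore define $\varphi:T\to\theta$ so that every node has splitting extensions with each value of $\varphi$.

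For $z$ of rank $\gamma$ let $\ell(z)$ list the values $\varphi(r_\gamma|\eta)$, where $\eta$ runs in increasing order through the set
$$\{\Delta(\zeta,\gamma):\zeta\in s(z)-\{\gamma\},\ \Delta(\zeta,\gamma)\text{ is defined}\}.$$
Suppose that $z=gx_\alpha x_\beta$ for a separated pair. By Claim 2 this set consists of $\varepsilon$, the second coordinates of the members of $P$, and the values $\Delta(\zeta,\gamma_\beta)$ with $\zeta\in b_\beta$. Those of the last two kinds depend on $\beta$ only and lie outside the interval $[\xi,\delta_\beta)$, which contains $\varepsilon$. So
$$\ell(z)=u_\beta{}^\frown\langle\varphi(r_{\gamma_\beta}|\varepsilon)\rangle{}^\frown v_\beta ,$$
where $u_\beta,v_\beta$ depend on $\beta$ only.

Let $B$ and $\tau$ be given. Call a node *large* if it is an initial segment of $r_{\gamma_\alpha}$ for $\kappa$ many $\alpha\in B$. There are large nodes of every length, and initial segments of large nodes are large. Take an antichain maximal among those consisting of nodes that are not large. It has fewer than $\kappa$ members, so some large node $t$ is longer than all of them. No extension of $t$ is comparable with a member of the antichain, so all extensions of $t$ in $T$ are large.

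Choose a splitting $\sigma\supseteq t$ with $\varphi(\sigma)=\tau$. There are $\alpha<\beta$ in $B$ such that $\delta_\alpha$ exceeds the length of $\sigma$, while $r_{\gamma_\alpha}\supseteq\sigma^\frown0$ and $r_{\gamma_\beta}\supseteq\sigma^\frown1$. This pair is separated and $r_{\gamma_\beta}|\varepsilon=\sigma$, which proves $(*)$. ∎

**Theorem 4.** *Let $\kappa>\omega$ be regular. Then $G\not\to[\kappa]^2_\theta$ holds for every group $G$ of cardinality $\kappa$ if and only if $\kappa\not\to[\kappa]^2_\theta$. If $\kappa$ is not strongly inaccessible, the same is true with any $n\ge2$ in place of $2$. In particular:*

(a) *if $\lambda$ is regular, then $G\not\to[\lambda^+]^2_{\lambda^+}$ for every group of cardinality $\lambda^+$;*

(b) *if $2^{\aleph_0}$ is regular, then $G\not\to[2^{\aleph_0}]^2_\omega$ for every group of cardinality $2^{\aleph_0}$;*

(c) *$G\not\to[\kappa]^2_2$ holds for every group of cardinality $\kappa$ if and only if $\kappa$ is not weakly compact.*

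**Proof.** One direction is given by Theorems 2 and 3. For the other, let $G$ be the group of finite subsets of $\kappa$ under symmetric difference. Applying the definition to sequences of singletons, we see that the restriction of $c$ to $[\kappa]^n$ witnesses $\kappa\not\to[\kappa]^n_\theta$.

For (a) use Todorcevic's theorem [16] that $\lambda^+\not\to[\lambda^+]^2_{\lambda^+}$ for regular $\lambda$. For (b) use the theorem $2^{\aleph_0}\not\to[2^{\aleph_0}]^2_\omega$ of Galvin and Shelah [5]. For (c) recall that $\kappa$ is weakly compact if and only if $\kappa\to(\kappa)^2_2$. ∎

Milliken's theorem is included for singular $\lambda$ as well, since $2^\lambda=\lambda^+$ implies $\lambda^+\not\to[\lambda^+]^2_{\lambda^+}$ by [1].

## 4. Smaller sets

In the Claim of Section 1 it was essential that the sequence be as long as the group is large. Over a field, a transcendence basis removes this restriction.

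Fix a field and a transcendence basis $B$ of it over the prime field. For each element $r$ there is a least finite subset $\operatorname{supp}(r)$ of $B$ over which $r$ is algebraic. The support of a vector or a matrix is the union of the supports of its entries. Only countably many elements have a given support. The next proof counts supports as in [3] and [4].

**Theorem 5.** *If $G$ is a linear group over any field, there is a $c:G\to\omega$ which takes all values on the products $x_{\alpha_1}\cdots x_{\alpha_n}$ $(n\ge1,\ \alpha_1<\dots<\alpha_n)$ of every one-to-one sequence $\langle x_\alpha:\alpha<\omega_1\rangle$.*

**Proof.** Let $h:\omega\to\omega$ take each value on arbitrarily long intervals, and put $c(z)=h(|\operatorname{supp}(z)|)$. We can assume that $\operatorname{supp}(x_\alpha)=u\cup v_\alpha$, where $u$ and the $v_\alpha$ are pairwise disjoint and $|v_\alpha|=m\ge1$.

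Let $z=x_{\alpha_1}\cdots x_{\alpha_n}$. Its support is contained in $u\cup v_{\alpha_1}\cup\dots\cup v_{\alpha_n}$. It contains every $v_{\alpha_i}$, because $x_{\alpha_i}$ is a rational function of $z$ and the other factors. So $nm\le|\operatorname{supp}(z)|\le nm+|u|$. For a suitable $n$ the function $h$ has the required value on this whole interval. ∎

Answering a question of Weiss, Komjáth [9] proved the following for $d=1$, and under the continuum hypothesis for $d>1$.

**Theorem 6.** *There is a $c:\mathbf R\to\{0,1\}$ such that, for every $d$ and every uncountable $X\subseteq\mathbf R^d$, both colors occur among the Euclidean distances $\|x-y\|$ of distinct points of $X$.*

**Proof.** Take a transcendence basis $B\subseteq(0,1)$ of $\mathbf R$, and a well-ordering $\prec$ of $B$. If $|\operatorname{supp}(r)|\ge2$, consider the leftmost of the shortest dyadic intervals containing at least two points of $\operatorname{supp}(r)$. It contains exactly two, say $b<b'$. Put $c(r)=1$ if $b\prec b'$. In all other cases put $c(r)=0$.

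**Claim.** *There are an uncountable $Y\subseteq X$ and pairwise disjoint finite sets $w$, $w_x$ $(x\in Y)$, with the $w_x$ nonempty and of equal size, such that $\operatorname{supp}(\|x-y\|)=w\cup w_x\cup w_y$ for distinct $x,y\in Y$.*

**Proof.** Choose an uncountable $Y$ on which $\operatorname{supp}(x)=u\cup v_x$, with $u$ and the $v_x$ pairwise disjoint and the $v_x$ of equal size. List each $v_x$ increasingly. Let $K$ be the countable field of reals algebraic over $\mathbf Q(u)$. A polynomial ring over $K$ in finitely many variables has only countably many ideals. So we can assume that all the tuples $(v_x,x)$ satisfy the same polynomial equations over $K$.

Put $K_x=K(v_x,x)$. This is a regular extension of $K$, as $K$ is algebraically closed in $\mathbf R$. For $x\ne y$ the fields $K_x,K_y$ are algebraically independent over $K$, hence linearly disjoint over $K$ ([11], Chapter VIII, §4). Consequently, for $x\ne y$ and $x'\ne y'$ there is an isomorphism $K_xK_y\to K_{x'}K_{y'}$ over $K$ which takes $(v_x,x,v_y,y)$ to $(v_{x'},x',v_{y'},y')$. It takes $\|x-y\|^2$ to $\|x'-y'\|^2$ and preserves algebraic dependence.

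It follows that $\operatorname{supp}(\|x-y\|)$ consists of a fixed subset of $u$ and of the elements in certain fixed positions of $v_x$ and of $v_y$. Taking $(x',y')=(y,x)$ shows that the positions are the same in $v_x$ and in $v_y$. If there were no such positions, $\|x-y\|^2$ would lie in $K$ and be fixed by the isomorphisms. Then $Y$ would be an infinite equilateral subset of $\mathbf R^d$, which is impossible. ∎

Write $w_x=\{b_1(x)<\dots<b_m(x)\}$. Shrinking $Y$, we can find an $N$ such that the points of $w\cup w_x$ lie in different dyadic intervals of length $2^{-N}$, and the interval containing $b_i(x)$ does not depend on $x$. We can also assume that each set $\{b_i(x):x\in Y\}$ has order type $\omega_1$ under $\prec$.

Choose distinct $x,y\in Y$ such that $w_x$ and $w_y$, viewed as points of $\mathbf R^m$, are condensation points of $\{w_{x'}:x'\in Y\}$. Let $J_i$ be the shortest dyadic interval containing $b_i(x)$ and $b_i(y)$. Let $Y_0$ consist of those $x'\in Y$ for which $b_i(x')$ is in the same half of $J_i$ as $b_i(x)$, for every $i$. Define $Y_1$ similarly from $y$. Both sets are uncountable.

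For $x'\in Y_0$ and $y'\in Y_1$ the interval used to define $c(\|x'-y'\|)$ is the leftmost of the shortest $J_i$, say $J_j$. Neither $j$ nor the order of the reals $b_j(x'),b_j(y')$ depends on the pair. On the other hand, $\{b_j(x'):x'\in Y_0\}$ and $\{b_j(y'):y'\in Y_1\}$ are cofinal in the same set of type $\omega_1$. So both $b_j(x')\prec b_j(y')$ and $b_j(y')\prec b_j(x')$ occur, and with them both colors. ∎

The number of colors in Theorem 6 cannot be raised in ZFC: Shelah [14] showed, from a large cardinal, that $2^{\aleph_0}\to[\aleph_1]^2_3$ is consistent.
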